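\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\ms}{\mathscr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{k}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Grb}{\overline{\mathrm{Gr}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ssb}{\mathsf{b}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
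\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[An integral refinement of the coherence conjecture]{An integral refinement of the coherence conjecture of Pappas and Rapoport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yu refined the coherence conjecture of Pappas and Rapoport, a theorem of Zhu, to an isomorphism of representations: of a reductive group in characteristic zero, and of a torus in most positive characteristics.

We show that, over the integers, one side of the conjecture is the associated graded of the other for an explicit filtration, equivariantly for the hyperalgebra of the whole parahoric group. In twisted types the order of the twist is inverted. It follows that both sides have good filtrations for the full Levi subgroup of the parahoric group, and that they are isomorphic as representations of it when the characteristic is zero or at least a sharp bound. In each positive characteristic, unless the parahoric is hyperspecial, the isomorphism fails for almost all coweights and every connected subgroup larger than the torus.
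\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pappas and Rapoport \cite{PR} formulated the coherence conjecture in order to control the special fibers of local models of Shimura varieties. It is now a theorem of Zhu \cite{Zhu}, and says that two spaces of sections, one attached to an affine Grassmannian and one to a partial affine flag variety, have the same dimension. Hong and Yu \cite{HY} showed that in characteristic zero these spaces are isomorphic as representations of a certain reductive group. In this paper we compare them over the integers and for the whole parahoric group, and we determine for which groups an isomorphism survives in positive characteristic.

Let $G$ be a simply-connected simple group with maximal torus $T$ over an algebraically closed field $\rk$ of characteristic $p\geq 0$. The introduction describes the untwisted case, and the body of the paper treats the twisted case as well. A nonempty set $Y$ of vertices of the affine Dynkin diagram determines a parahoric subgroup $\mc{P}_Y\subset G((z))$ and a flag variety $\Fl_Y$. The Levi subgroup $M_Y$ of $\mc{P}_Y$ has simple roots $\alpha_i$, $i\notin Y$. A dominant coweight $\mu$ determines a spherical Schubert variety $\Grb_\mu$, with its line bundle $L$ of level one. It also determines the union $\mc{A}_Y(\mu)$ of the Schubert varieties indexed by the translations by $w\mu$, $w\in W$. Given an ample line bundle $\ms{L}(\Lambda)$ of level $c$ on $\Fl_Y$, put
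\[
\sA=H^0(\mc{A}_Y(\mu),\ms{L}(\Lambda))\otimes \rk_\Lambda,\qquad \sB=H^0(\Grb_\mu,L^c).
\]
The twist by the character $\Lambda$ cancels the central extension, so $\mc{P}_Y$ acts on $\sA$. Following \cite{HY}, let $G_\vartheta=M_{Y\cup\{o\}}\subset G$, where $o$ is the affine vertex, and let $a_Y$ be the greatest common divisor of the Kac labels of $Y$.

\begin{thm}[\cite{Zhu}, {\cite[Theorem 1.2]{HY}}]\label{thm_known}
We have $\dim\sA=\dim\sB$. Moreover $\sA\simeq\sB$ as representations of $G_\vartheta$ if $p=0$, and as representations of $T$ if $p\nmid a_Y$.
\end{thm}

Let $\U_Y$ be the algebra generated by the divided powers $e_i^{(n)}$ for all $i$ and $f_i^{(n)}$ for $i\notin Y$. A representation of $\mc{P}_Y$ is determined by the actions of $\U_Y$ and $T$. We regard $\Grb_\mu$ as sitting at the point $z=1$, so that $\U_Y$ also acts on $\sB$, by Taylor expansion at that point. The dual $\sB^*$ is an affine Demazure module, with extremal vectors $v_{w\mu}$ for $w\in W$. Give $e_i$ the degree $(\alpha_i|\Lambda)$, and let $F_n\sB^*$ be the span of the vectors $Xv_{w\mu}$, where $X$ is a monomial of degree at most $n$ in the $e_i^{(m)}$. Our first result is contained in Theorem \ref{thm_main}.

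\begin{thm}\label{thm_intro1}
For every $p$, the filtration $F$ is exhaustive and compatible with $\U_Y$, and there is a $T$-equivariant isomorphism of $\U_Y$-modules
\[ \gr_F\sB^*\simeq\sA^*. \]
The filtration and the isomorphism are defined over $\Z$.
\end{thm}

Thus $\sB$ determines $\sA$ as a representation of the whole group $\mc{P}_Y$. Theorem \ref{thm_main} also allows line bundles that are not ample, and it gives a similar description of $\sB\otimes H^0(X,\ms{L}(\Lambda))$ for an arbitrary Schubert variety $X$. Theorem \ref{thm_intro1} is the case where $X$ is a point.

Next we restrict to $M_Y$, which is strictly larger than $G_\vartheta$ when $o\notin Y$. Let $h_Y$ be the largest Coxeter number of a simple factor of $M_Y$. Let $m_Y(\mu)$ be the maximum of $(w\mu,\check\alpha)$ over $w\in W$ and the coroots $\check\alpha$ of $M_Y$, where $(\cdot,\cdot)$ is the normalized invariant form. The following is proved as Theorem \ref{thm_levi}.

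\begin{thm}\label{thm_intro2}
For every $p$, the $M_Y$-modules $\sA$ and $\sB$ have good filtrations with the same multiplicities. They are isomorphic if $p=0$ or $p\geq c\,m_Y(\mu)+h_Y-1$.
\end{thm}

The bound holds in all affine types, and it cannot be lowered by one; see Appendix \ref{app_twisted}. One would like to have an isomorphism in every characteristic, at least for $G_\vartheta$. This is true when $\mc{P}_Y$ is hyperspecial, because $\mc{A}_Y(\mu)$ is then a copy of $\Grb_\mu$. Theorem \ref{thm_fail} shows that in all other cases the torus cannot be enlarged.

\begin{thm}\label{thm_intro3}
Suppose that $p>0$ and that $\mc{P}_Y$ is not hyperspecial.
\begin{enumerate}
\item Fix $\Lambda$ and a closed connected subgroup $H$ with $T\subsetneq H\subseteq M_Y$. The dominant coweights $\mu$ for which $\sA\simeq \sB$ as $H$-modules form a set of density zero.
\item Fix a regular $\mu$, and suppose $M_Y\neq T$. The levels of those $\Lambda$ for which $\sA\simeq\sB$ as $M_Y$-modules form a set of density zero.
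\end{enumerate}
\end{thm}

In particular, for any $p>0$ and any $\Lambda$, the $G_\vartheta$-isomorphism of Theorem \ref{thm_known} holds for all $\mu$ if and only if $G_\vartheta=T$ or $\mc{P}_Y$ is hyperspecial.

Here is the idea of the proofs. The papers \cite{Zhu,HY} use a global Schubert variety which degenerates $\Grb_\mu$ to $\mc{A}_Y(\mu)$. In its place we use a vertex operator, which maps $\sB^*$ to the completion of an integrable highest weight module. The leading terms of the vectors in the image form a $\U_Y$-module containing $\sA^*$, and Zhu's equality of dimensions forces the two to coincide. That equality over $\C$ is the only part of Theorem \ref{thm_known} that we use. The vertex operator need not be integral, but its leading terms are, and this gives the result over $\Z$. For Theorem \ref{thm_intro3}, we compare the action of a root subgroup on the extremal vectors of $\sA$ and of $\sB$. An isomorphism forces a binomial coefficient to be prime to $p$, which is rare.

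Several ingredients come from earlier work. The operator is a vertex operator of Frenkel--Kac type \cite{FrK}; at higher level such operators are familiar from the theory of simple currents \cite{Li}. The filtration $F$ is a parahoric version of the fusion filtration of B.~Feigin and Loktev \cite{FeL}, and its geometric counterpart is Zhu's $\mb{G}_m$-action on the global Schubert variety. For twisted current algebras, which correspond to special vertices, associated graded modules of this kind were studied over $\C$ in \cite{FoK,KV}, and level one modules were compared in positive characteristic in \cite{BM}. E.~Feigin \cite{Fe} proposed a different algebraic degeneration linking the two sides of the conjecture, in type $A$ over $\C$. Our argument with Demazure operators follows Fourier and Littelmann \cite{FoL}.

Section \ref{sec_dem} collects what we need about Demazure modules. Theorem \ref{thm_intro1} is proved in Section \ref{sec_main}, and Theorems \ref{thm_intro2} and \ref{thm_intro3} in Section \ref{sec_levi}. Appendix \ref{app} contains examples.

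\section{Integral forms of affine Demazure modules}\label{sec_dem}

After fixing notation, we recall in Section \ref{sec_lattices} the known results on which the proof rests. In Section \ref{sec_ev} we let the twisted loop algebra act on the spherical side.

\subsection{Notations}
Let $\mf g$ be a complex simple Lie algebra with Cartan subalgebra $\mf h$, root system $\Phi$, base $\Pi$, Weyl group $W$ and coweight lattice $\check P\subset\mf h$. We normalize the invariant form $(\cdot,\cdot)$ so that long roots have square length $2$. Let $\tau$ be a diagram automorphism of order $r\in\{1,2,3\}$, let $\epsilon$ be a primitive $r$-th root of unity, and put
\[ R=\Z[\epsilon,1/r]\subset\C. \]
This is a principal ideal domain, equal to $\Z$ in the untwisted case. Let $\mf g_R$ be the $R$-span of a Chevalley basis whose root vectors satisfy $\tau(x_\beta)=\pm x_{\tau\beta}$. As in \cite{HY}, the characteristic $p$ of $\rk$ is different from $r$. We make $\rk$ an $R$-algebra, and write $G\supset T$ for the simply-connected group of type $\mf g$ over $\rk$ and its maximal torus.

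Let $\tau$ act on functions by $(\tau f)(z)=f(\epsilon^{-1}z)$, and put $\mf L=\mf g[z,z^{-1}]^\tau$. Let $\tilde{\mf L}=\mf L\oplus\C K$ be the central extension with cocycle $\frac1r\mr{Res}_{z=0}(dX,X')$. Adjoining $d=z\frac{d}{dz}$ gives an affine Kac--Moody algebra with canonical central element $K$ \cite[Chapter 8]{Kac}. Its Dynkin diagram has vertex set $\hat I=I_\tau\sqcup\{o\}$, where $I_\tau$ is the vertex set for $\mf g^\tau$. We write $\alpha_i$, $\Lambda_i$ and $s_i$ for the simple roots, fundamental weights and simple reflections, $\delta=\sum a_i\alpha_i$ with $a_o=1$ for the null root, and $(\cdot|\cdot)$ for the invariant form on affine weights. For $x\in\mf g$ put
\[ x[f]=\sum_{j=0}^{r-1}\tau^j(x\otimes f). \]
The real root spaces are the lines spanned by the nonzero elements $x_\beta[z^m]$. We choose the Chevalley generators $e_i,f_i$ to be multiples of such elements by units of $R$.

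The extended affine Weyl group is $\check P_\tau\rtimes W^\tau=W_{\rm aff}\rtimes\Omega$, where $\check P_\tau$ is the lattice of coinvariants and $\Omega$ consists of the elements of length zero. For $y\in W_{\rm aff}$, let $\dot y$ be a lift of $y$ which is a product of the elements $\dot s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$, using only $i\in I_\tau$ if $y\in W^\tau$. For $\mu\in\check P$ put $\iota(\mu)=(\mu,\cdot)|_{\mf h^\tau}$, and let $\varrho^\mu$ be the translation attached to the image of $\mu$ in $\check P_\tau$. For an affine weight $\xi$ and an affine root $\alpha$ we have
\[
\varrho^\mu\xi\equiv\xi-\xi(K)\iota(\mu)\pmod{\C\delta},\qquad
\varrho^\mu\alpha=\alpha+\big\langle\alpha,\textstyle\sum_j\tau^j\mu\big\rangle\delta .
\]

Write $X^{(n)}=X^n/n!$. Let $\U\subset U(\tilde{\mf L})$ be the $R$-algebra generated by all $e_i^{(n)}$ and $f_i^{(n)}$, and let $\U^+$ be generated by the $e_i^{(n)}$. For a nonempty $Y\subseteq\hat I$, let $\U_Y$ be generated by $\U^+$ and the $f_i^{(n)}$ with $i\notin Y$. Homomorphisms of modules over these algebras are required to preserve the weights of $\tilde{\mf h}=\mf h^\tau\oplus\C K$, and $\ch$ denotes the $\tilde{\mf h}$-character.

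Let $M_Y\subset G(\rk[z,z^{-1}])^\tau$ be the reductive group generated by $T^\tau$ and the root subgroups for $\pm\alpha_i$, $i\notin Y$. It is the Levi subgroup of a standard parahoric subgroup $\mc P_Y$, and we put $\Fl_Y=G((z))^\tau/\mc P_Y$. We call $Y$ \emph{hyperspecial} if $r=1$ and $Y=\{i\}$ with $a_i=1$.

\subsection{Demazure lattices and Schubert varieties}\label{sec_lattices}
Let $\Lambda=\sum n_i\Lambda_i$ with $n_i\in\Z_{\geq0}$, of level $c=\Lambda(K)>0$. Its \emph{support} is $\{i\mid n_i>0\}$. Let $V(\Lambda)$ be the integrable module of highest weight $\Lambda$, and put $V_R(\Lambda)=\U v_\Lambda$. For $\varsigma\in\Omega$ and $y\in W_{\rm aff}\varsigma$, let $v_{y\Lambda}$ generate the weight space of weight $y\Lambda$ in $V_R(\varsigma\Lambda)$. For a finite nonempty set $S\subset W_{\rm aff}\varsigma$, put
\[ V_S(\Lambda)=\sum_{y\in S}\U^+v_{y\Lambda}\subset V_R(\varsigma\Lambda). \]
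If $Y$ contains the support of $\Lambda$, let $X_{Y,S}\subset\Fl_{\varsigma(Y)}$ be the reduced union of the Schubert varieties indexed by $S\varsigma^{-1}$. We denote by $\ms L(\Lambda)$ the line bundle on $X_{Y,S}$ attached to $\varsigma\Lambda$. Let $\partial_i=(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i)$ be the Demazure operator.

\begin{thm}[Kumar, Mathieu, Kashiwara, Littelmann]\label{thm_dem}\leavevmode
\begin{enumerate}
\item $V_S(\Lambda)$ is spanned by a subset of the canonical basis of $V_R(\varsigma\Lambda)$. In particular it is a direct summand.
\item $\ch V_{S\cup s_iS}(\Lambda)=\partial_i\ch V_S(\Lambda)$ for all $i\in\hat I$.
\item $H^0(X_{Y,S},\ms L(\Lambda))$ is naturally dual to $V_S(\Lambda)\otimes_R\rk$.
\end{enumerate}
\end{thm}

For (3), and for the fact that $V_S(\Lambda)$ is a direct summand, see \cite{Ma,Lit}, and \cite[Chapter 8]{Ku} over $\C$. The flag varieties used there are identified with ours in \cite[\S9]{PR} and \cite[Annexe A]{Lo}. By \cite[\S3]{Kas}, each complex Demazure module is spanned by a subset of the canonical basis, and (1) follows. That subset meets every $i$-string in the empty set, the top element or the whole string, and passing from $y$ to $\max(y,s_iy)$ fills up the strings that it meets. These properties pass to unions, which gives (2).

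For a dominant $\mu\in\check P$, we define $\mc A_Y(\mu)=X_{Y,S}$ with $S=\{\varrho^{w\mu}\mid w\in W^\tau\}$. It is stable under $\mc P_Y$, see \cite[Lemma 3.4]{HY}.

\begin{remark}
We allow all coweights of the adjoint group, but we take all Schubert varieties inside flag varieties of the simply-connected group. For an isogenous group with $p\nmid|\pi_1|$, these are the varieties of \cite[\S3.1]{HY}. If $p$ divides $|\pi_1|$, the Schubert varieties of that group need not be normal \cite{HLR}, and ours are their normalizations.
\end{remark}

Now apply the same constructions to the untwisted affine algebra of $\mf g$, in a new variable $t$, with the weight $c\Lambda_o$, $Y=\{o\}$ and $S=\{\varrho^\mu\}$. We obtain the variety $\Grb_\mu$, the line bundle $L^c$, and a lattice $D_R=D_R(c,\mu)$ with generator $v_\mu$. Its complexification $D$ is a finite-dimensional graded $\mf g[t]$-module, so $\mf g[[t]]$ acts on it. The vector $v_\mu$ is an eigenvector for
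\[ \mf k_\mu=\mf h[[t]]\oplus\bigoplus_{\beta\in\Phi}x_\beta\otimes t^{\max(0,\langle\beta,\mu\rangle)}\C[[t]], \]
with eigenvalue $\chi(X)=-c\,(X|_{t=0},\mu)$. We need the following universal property, which is a case of the presentation in \cite{CV}. We include a short proof.

\begin{lem}\label{lem_univ}
Let $Q$ be a finite-dimensional module over $\mf g[t]/t^n\mf g[t]$, generated by a vector $v$ such that $Xv=\chi(X)v$ for all $X\in\mf k_\mu$. Then there is a $\mf g[t]$-homomorphism $D\to Q$ with $v_\mu\mapsto v$.
\end{lem}
\begin{proof}
We work over $\C$ and may take $n$ large. The Lie algebra $\mf g[t]/t^n\mf g[t]$ is perfect, so its action on $Q$ integrates to the simply-connected algebraic group $J=G(\C[t]/t^n)$. The open orbit in $\Grb_\mu$ is $J/J_\mu$, where $J_\mu$ is connected and its Lie algebra is the image of $\mf k_\mu$. Hence the matrix coefficients $g\mapsto\phi(gv)$, $\phi\in Q^*$, define a $J$-map $Q^*\to H^0(J/J_\mu,L^c)$. The target is $D^*$, since $\Grb_\mu$ is normal and the complement of the open orbit has codimension at least two. The transpose of this map sends $v_\mu$ to $v$.
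\end{proof}

\subsection{Expansion at $z=1$}\label{sec_ev}
Let $\ev:\tilde{\mf L}\to\mf g[[t]]$ be the homomorphism given by $z\mapsto1+t$ and $K\mapsto0$. It makes $D$ an $\tilde{\mf L}$-module.

\begin{lem}\label{lem_forms}
Consider the operators $x_\beta[f]^{(n)}$ with $\beta\in\Phi$, $f\in R[z,z^{-1}]$ and $n\geq0$.
\begin{enumerate}
\item They preserve $V_R(\Lambda)$.
\item $D_R$ is the smallest $R$-submodule of $D$ which contains $v_\mu$ and is preserved by them. In particular $D_R$ is a $\U$-module.
\end{enumerate}
Moreover, $\ev$ maps $\mf L$ onto $\mf g[t]/t^n\mf g[t]$ for every $n$.
\end{lem}
\begin{proof}
Call an operator \emph{integral} on a lattice if all its divided powers preserve the lattice. If $X$ and $X'$ commute with $[X,X']$, then $e^{a(X+X')}=e^{aX}e^{aX'}e^{-a^2[X,X']/2}$ for a formal variable $a$. So $X+X'$ is integral whenever $X$, $X'$ and $\frac12[X,X']$ are. The vectors $\tau^jx_\beta$ commute with each other unless $\beta+\tau\beta$ is a root. That happens only for $(\mf g,r)=(A_{2\ell},2)$, where they generate a Heisenberg algebra and $\frac12\in R$. Hence this observation applies to all the sums below. It shows first that $\mr{ad}\,x_\beta[f]$ is integral on $\mf g_R[z,z^{-1}]$.

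For (1), the observation reduces us to $f=z^m$. If $x_\beta[z^m]\neq0$, it generates the intersection of its root space with $\mf g_R[z,z^{-1}]$. The $\dot s_i$ permute these intersections and preserve $V_R(\Lambda)$. So $x_\beta[z^m]$ is conjugate under some $\dot y$ to a unit multiple of some $e_i$, and is integral on $V_R(\Lambda)$.

By (1) in the untwisted case and Theorem \ref{thm_dem}(1), the elements $x_\beta\otimes g$ with $g\in R[[t]]$ are integral on $D_R$. By the observation, so are the $x_\beta[f]$. Conversely, let $g\in R[t]$ and $n\geq1$. The differences of distinct $r$-th roots of unity are units in $R$. Hence there is $f\in R[z]$ with $f\equiv g(z-1)$ modulo $(z-1)^n$ and $f\equiv0$ modulo $(z-\epsilon^j)^n$ for $0<j<r$. Then $\ev(x_\beta[f])\equiv x_\beta\otimes g$ modulo $t^n$. The elements $x_\beta\otimes g$ generate $\mf g[t]$, and their divided powers generate $D_R$ from $v_\mu$. This proves the remaining claims.
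\end{proof}

In the same way, $M_Y$ acts on $\sB=H^0(\Grb_\mu,L^c)=(D_R\otimes\rk)^*$ through $\ev:M_Y\to G(\rk[[t]])$. The group $G_\vartheta=M_{Y\cup\{o\}}$ consists of constant loops, so its action is the one used in \cite{HY}. Under the hypothesis made there on $p$, all of $M_Y$ may be taken to act by constant loops.

\begin{lem}\label{lem_const}
If $p\nmid a_i$ for some $i\in Y$, then the $M_Y$-module $\sB$ is isomorphic to the one defined by the homomorphism $M_Y\to G$, $g\mapsto g|_{z=1}$.
\end{lem}
\begin{proof}
Let $\check\omega_i\in\check P^\tau$ be the fundamental coweight attached to $i$, with $\check\omega_o=0$. If $x_\beta[z^m]$ is a root vector of $M_Y$, then $m+\langle\beta,\check\omega_i\rangle/a_i=0$. So conjugation by $(1+t)^{\check\omega_i/a_i}\in T_{\rm ad}(\rk[[t]])$ takes $\ev(g)$ to $g|_{z=1}$. This automorphism of $G((t))$ fixes $T$ and preserves each standard parahoric subgroup. It therefore preserves $\Grb_\mu$ and the isomorphism class of $L$. The lemma follows, because the $G(\rk[[t]])$-linearization of $L$ is unique.
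\end{proof}

\section{An integral refinement of the coherence conjecture}\label{sec_main}

We state the main theorem in Section \ref{sec_statement}. The vertex operator is constructed in Section \ref{sec_vertex}, and its integrality properties are established in Section \ref{sec_integral}. The proof is completed in Section \ref{sec_proof}.

\subsection{Statement of theorem}\label{sec_statement}
Fix a dominant $\mu\in\check P$, a dominant weight $\Lambda$ of level $c>0$, and $u\in W_{\rm aff}$. Define $\varsigma\in\Omega$ by $\varrho^\mu\in W_{\rm aff}\varsigma$. Put
\[ V_u=\U^+v_{u\Lambda},\qquad N=D_R(c,\mu)\otimes_RV_u,\qquad
S(\mu,u)=\{\varrho^{w\mu}y\mid w\in W^\tau,\ y\leq u\}. \]
Let $Y\subseteq\hat I$ be a nonempty set such that $V_u$ is stable under $\U_Y$. One can always take $Y=\hat I$. For $u=1$, the condition says that $Y$ contains the support of $\Lambda$.

Choose a $\mb Q$-linear function $\deg$ from rational affine weights to $\mb Q$, with $\deg\alpha_i>0$ for $i\in Y$ and $\deg\alpha_i=0$ for $i\notin Y$. It defines gradings on $\U$ and on $V_R(\varsigma\Lambda)$. For $w\in W^\tau$ put $v_{w\mu}=\dot wv_\mu\in D_R$. For $n\in\mb Q$, let $F_nN$ be the $R$-span of the vectors
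\[ X(v_{w\mu}\otimes v_{y\Lambda}),\qquad w\in W^\tau,\ y\leq u, \]
where $X\in\U^+$ is homogeneous and $\deg X+\deg(\varrho^{w\mu}y\Lambda)\leq n$. Put $\gr N=\bigoplus_nF_nN/F_{<n}N$.

\begin{thm}\label{thm_main}
Each $F_nN$ is a direct summand of $N$, and $F_nN=N$ for $n\gg0$. For homogeneous $X\in\U_Y$ we have $XF_nN\subseteq F_{n+\deg X}N$. There is an isomorphism of graded $\U_Y$-modules
\[ \gr\big(D_R(c,\mu)\otimes_RV_u\big)\simeq V_{S(\mu,u)}(\Lambda) \]
which sends the class of $v_{w\mu}\otimes v_{y\Lambda}$ to a unit multiple of $v_{\varrho^{w\mu}y\Lambda}$.
\end{thm}

Since the $F_nN$ are direct summands, the isomorphism persists after any base change. Dualizing over $\rk$ and using Theorem \ref{thm_dem}(3), we get for every Schubert variety $X_u\subset\Fl_{\hat I}$ an isomorphism
\[ \gr\big(H^0(\Grb_\mu,L^c)\otimes H^0(X_u,\ms L(\Lambda))\big)\simeq H^0(X_{\hat I,S(\mu,u)},\ms L(\Lambda)). \]
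Suppose that $u=1$ and that $Y$ is the support of $\Lambda$. Then we may take $\deg\xi=(\xi|\Lambda)$. As $\varrho^{w\mu}$ is an isometry,
\begin{equation}\label{eq_degree}
(\varrho^{w\mu}\Lambda\,|\,\Lambda)=(\Lambda|\Lambda)-\tfrac{c^2}{2}\big(\iota(\mu)\,|\,\iota(\mu)\big),
\end{equation}
which is independent of $w\in W^\tau$. After a shift of degrees, this case is Theorem \ref{thm_intro1}.

\subsection{A vertex operator}\label{sec_vertex}
Write $V=V(\Lambda)$ and $V'=V(\varsigma\Lambda)$, with lattices $V_R$ and $V'_R$. The eigenspaces of $d$ in $V$ and $V'$ are finite-dimensional, and the eigenvalues are bounded above. Let $\hat V'$ and $\hat V'_R$ be the products of the $d$-eigenspaces of $V'$ and $V'_R$. Then $x[g]$ acts on $V$ for $g\in\C((z))$, and on $\hat V'$ for $g\in\C((z^{-1}))$.

For a nonzero rational function $f$ and $\beta\in\Phi$, put
\[ f^\beta=\prod_{j=0}^{r-1}(\tau^jf)^{\langle\beta,\tau^j\mu\rangle}. \]
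This is multiplicative in $f$, and $\tau(f^\beta)=f^{\tau\beta}$. Define invertible operators on $V$ and on $\hat V'$ respectively by
\[ E^+=\exp\Big(\sum_{n>0}\frac{\mu[z^n]}{n}\Big),\qquad E^-=\exp\Big(-\sum_{n>0}\frac{\mu[z^{-n}]}{n}\Big). \]
We have $[\mu[g],x_\beta[f]]=x_\beta\big[f\sum_j\langle\beta,\tau^j\mu\rangle\tau^jg\big]$. Exponentiating gives
\begin{equation}\label{eq_E}
E^+x_\beta[f]=x_\beta\big[f/(1-z)^\beta\big]E^+,\qquad E^-x_\beta[f]=x_\beta\big[f\cdot(1-z^{-1})^\beta\big]E^-.
\end{equation}
The rational functions are expanded in $\C((z))$ in the first formula, and in $\C((z^{-1}))$ in the second.

Conjugation by the loop $\prod_j\tau^j((-z)^\mu)$ in the adjoint torus lifts to an automorphism $\psi$ of $\tilde{\mf L}$. It fixes $K$ and the elements $h[z^n]$ with $h\in\mf h$ and $n\neq0$, and
\begin{equation}\label{eq_psi}
\psi(x_\beta[f])=x_\beta\big[f\cdot(-z)^\beta\big],\qquad \psi(h)=h+(h,\mu)K\quad(h\in\mf h^\tau).
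\end{equation}

\begin{lem}\label{lem_T}
There is a linear isomorphism $\sT:V\to V'$ with $\sT X=\psi(X)\sT$ for $X\in\tilde{\mf L}$ and $\sT V_R=V'_R$, which maps the weight space of weight $\xi$ to that of weight $\varrho^\mu\xi$.
\end{lem}
\begin{proof}
Write $\varrho^\mu=y\varsigma$. The automorphism $\psi$ permutes the real root spaces as $\varrho^\mu$ does, and $(-z)^\beta$ is a unit of $R[z,z^{-1}]$. Hence $\psi_0=\mr{Ad}(\dot y)^{-1}\psi$ sends $e_i$ to $\kappa_ie_{\varsigma(i)}$ and $f_i$ to $\kappa_i^{-1}f_{\varsigma(i)}$, for some $\kappa_i\in R^\times$. So $Xv_\Lambda\mapsto\psi_0(X)v_{\varsigma\Lambda}$, for $X\in U(\tilde{\mf L})$, is an isomorphism $V\to V'$. It matches the lattices and acts on weights by $\varsigma$. Let $\sT$ be its composite with $\dot y$.
\end{proof}

We define
\[ \Gamma=E^-\sT E^+\in\Hom(V,\hat V'). \]
The algebra $\tilde{\mf L}$ acts on $\Hom(V,\hat V')$ by commutators, and $K$ acts by zero.

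\begin{lem}\label{lem_rel}
If $X\in\mf L$ and $\ev(X)\in\mf k_\mu$, then $[X,\Gamma]=\chi(\ev X)\,\Gamma$.
\end{lem}
\begin{proof}
Write $X=X_{\mf h}+\sum_\beta x_\beta\otimes g_\beta$ with $X_{\mf h}\in\mf h[z,z^{-1}]^\tau$. Since $X$ is $\tau$-invariant, we have $X=X_{\mf h}+\frac1r\sum_\beta x_\beta[g_\beta]$ and $g_\beta=\pm\tau^j(g_{\tau^{-j}\beta})$. Thus the order of $g_\beta$ at $z=\epsilon^j$ equals the order of $g_{\tau^{-j}\beta}$ at $z=1$, which is at least $\langle\beta,\tau^j\mu\rangle$. Therefore $g_\beta/(1-z)^\beta$ is a Laurent polynomial. We can now move $x_\beta[g_\beta]$ past $E^+$, $\sT$ and $E^-$ in turn by \eqref{eq_E} and \eqref{eq_psi}, and only Laurent polynomials occur. Since $(-z)(1-z^{-1})=1-z$, the result is $\Gamma x_\beta[g_\beta]=x_\beta[g_\beta]\Gamma$.

It remains to treat $X=h\otimes z^n\in\mf L$ with $h\in\mf h$. We have $[X,\mu[z^m]]=n\delta_{n,-m}(h,\mu)K$. If $n>0$, then $X$ commutes with $\sT$ and $E^+$, and $[X,E^-]=-c(h,\mu)E^-$. If $n<0$, then $X$ commutes with $E^-$ and $\sT$, and $[X,E^+]=-c(h,\mu)E^+$. If $n=0$, then $X$ commutes with $E^\pm$, and $[X,\sT]=-c(h,\mu)\sT$ by \eqref{eq_psi}.
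\end{proof}

\begin{prop}\label{prop_Psi}
There is a homomorphism of $\tilde{\mf L}$-modules $\Psi:D\otimes V\to\hat V'$ such that $\Psi(v_\mu\otimes v)=\Gamma v$ for all $v\in V$.
\end{prop}
\begin{proof}
Let $Q\subset\Hom(V,\hat V')$ be the $\mf L$-submodule generated by $\Gamma$. For large $n$, the ideal $\ev^{-1}(t^n\mf g[[t]])$ kills $\Gamma$ by Lemma \ref{lem_rel}, so it kills $Q$. By Lemmas \ref{lem_forms} and \ref{lem_rel}, $Q$ is a module over $\mf g[t]/t^n\mf g[t]$, and $\mf k_\mu$ acts on $\Gamma$ by $\chi$. By Lemma \ref{lem_univ}, it suffices to show that $\dim Q<\infty$.

Since $\mu$ is dominant, $\mf k_\mu$ contains $\mf h[[t]]$ and all $x_\beta\otimes t^m$ with $\beta<0$. So $Q$ is generated from $\Gamma$ by the $x_\beta\otimes t^m$ with $\beta>0$ and $0\leq m<n$. Hence its $\mf h^\tau$-weight spaces are finite-dimensional, and its weights lie in the cone $-c\iota(\mu)+\sum_{i\in I_\tau}\Z_{\geq0}\alpha_i$.

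Now $\mf g^\tau$ commutes with $d$, so $\Hom(V,\hat V')$ is a product of finite-dimensional $\mf g^\tau$-modules. Each nonzero component of $\Gamma$ is a lowest weight vector of weight $-c\iota(\mu)$. Thus a fixed power of $e_i$ kills $\Gamma$ for each $i\in I_\tau$, and $U(\mf g^\tau)\Gamma$ is finite-dimensional. It follows that $\mf g^\tau$ acts locally finitely on $Q$, so the set of weights of $Q$ is $W^\tau$-stable. A $W^\tau$-stable subset of the above cone is finite.
\end{proof}

\subsection{Integrality of leading terms}\label{sec_integral}
The degrees of the weights of $V'$ form a discrete set which is bounded above. Each homogeneous component is finite-dimensional, because $\hat I\setminus Y$ is of finite type. So a nonzero element of $\hat V'$ has a \emph{leading term} in $V'$, namely its nonzero homogeneous component of largest degree. Since $\deg\delta>0$, the operator $E^-$ does not change leading terms.

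\begin{lem}\label{lem_int}
We have $\Psi(D_R\otimes V_R)\subseteq E^-\hat V'_R$. In particular, the leading term of any nonzero element of $\Psi(D_R\otimes V_R)$ lies in $V'_R$.
\end{lem}
\begin{proof}
The operators $x_\beta[g]^{(n)}$ preserve $V_R$ for $g\in R((z))$, and they preserve $\hat V'_R$ for $g\in R((z^{-1}))$. Indeed, each component of the result involves only finitely many terms of $g$, so this follows from Lemma \ref{lem_forms}(1). The expansions of $(1-z)^\beta$ and $(1-z^{-1})^\beta$ are units of $R[[z]]$ and $R[[z^{-1}]]$ respectively. Hence \eqref{eq_E} has two consequences. First, as $E^+v_\Lambda=v_\Lambda$, we get $E^+V_R\subseteq V_R$, and so $\Gamma V_R\subseteq E^-\hat V'_R$. Second, $E^-\hat V'_R$ is preserved by $X^{(n)}$ whenever $X=x_\beta[f]$ with $f\in R[z,z^{-1}]$.

Let $D'$ be the set of $v\in D$ with $\Psi(v\otimes V_R)\subseteq E^-\hat V'_R$. It is an $R$-module containing $v_\mu$. For $X$ as above, the identity
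\[ \Psi(X^{(n)}v\otimes v')=\sum_{j=0}^n(-1)^jX^{(n-j)}\Psi(v\otimes X^{(j)}v') \]
shows that $X^{(n)}$ preserves $D'$. By Lemma \ref{lem_forms}(2), $D_R\subseteq D'$.
\end{proof}

\begin{lem}\label{lem_ext}
For $w\in W^\tau$ and $y\in W_{\rm aff}$, the vector $\Psi(v_{w\mu}\otimes v_{y\Lambda})$ is nonzero, and its leading term is a unit multiple of $v_{\varrho^{w\mu}y\Lambda}$.
\end{lem}
\begin{proof}
If $\xi\in W_{\rm aff}\Lambda$ and $n>0$, then $\xi+n\delta$ is not a weight of $V$. So $E^+$ fixes all extremal vectors, and
\[ \Psi(v_{w\mu}\otimes v_{y\Lambda})=\dot w\,\Gamma\,\dot w^{-1}v_{y\Lambda}=\dot wE^-\sT\dot w^{-1}v_{y\Lambda}. \]
The components of this vector have weights $\varrho^{w\mu}y\Lambda-n\delta$ with $n\geq0$. The component with $n=0$ is $\dot w\sT\dot w^{-1}v_{y\Lambda}$, which generates its weight space in $V'_R$ by Lemma \ref{lem_T}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof}
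Write $S=S(\mu,u)$. Let $F'_nN$ be the set of $v\in N$ such that $\Psi(v)$ has no component of degree greater than $n$. It is a direct summand of $N$, it is spanned by $\tilde{\mf h}$-weight vectors, and it equals $N$ for $n\gg0$. By Proposition \ref{prop_Psi}, $XF'_nN\subseteq F'_{n+\deg X}N$ for homogeneous $X\in\U_Y$. By Lemma \ref{lem_int}, taking leading terms defines an injective homomorphism of graded $\U_Y$-modules
\[ \sigma:\gr_{F'}N\longrightarrow V'_R. \]
By Lemma \ref{lem_ext}, $F_nN\subseteq F'_nN$, and the image of $F_nN$ in the $n$-th graded piece of $\gr_{F'}N$ is mapped by $\sigma$ onto the part of degree $n$ of $V_S(\Lambda)$. Therefore
\[ \rank V_S(\Lambda)\leq\rank\gr_{F'}N\leq\rank N. \]

Suppose for the moment that
\begin{equation}\label{eq_rank}
\rank V_{S(\mu,u)}(\Lambda)=\rank\big(D_R\otimes V_u\big).
\end{equation}
Then $F'_nN=0$ for $n\ll0$. The image of $\sigma$ contains the direct summand $V_S(\Lambda)$ of $V'_R$ and has the same rank, so it equals $V_S(\Lambda)$. Hence $F'_nN=F_nN+F'_{<n}N$ for all $n$. Induction over the finitely many jumps of $F'$ gives $F=F'$, and all assertions of the theorem follow.

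It remains to prove \eqref{eq_rank}. For $u=1$, Theorem \ref{thm_dem}(3) identifies it with the coherence theorem of Zhu \cite[\S2.3]{Zhu} over $\C$:
\[ \dim H^0(\mc A_{Y_0}(\mu),\ms L(\Lambda))=\dim H^0(\Grb_\mu,L^c). \]
Here $Y_0$ is the support of $\Lambda$, so that $\ms L(\Lambda)$ is ample of central charge $c$. Thus the theorem holds for $u=1$. As $\sigma$ preserves $\tilde{\mf h}$-weights, we obtain the case $u=1$ of the identity
\begin{equation}\label{eq_char}
\ch V_{S(\mu,u)}(\Lambda)=\ch D\cdot\ch V_u .
\end{equation}
Now let $u=s_iu'>u'$, and assume \eqref{eq_char} for $u'$. Conjugation by $W_{\rm aff}$ permutes the elements $\varrho^{w\mu}$, so $S(\mu,u)=\{y\varrho^{w\mu}\mid y\leq u,\ w\in W^\tau\}$. Hence $S(\mu,u)=S(\mu,u')\cup s_iS(\mu,u')$. The character $\ch D$ has level zero and is $W^\tau$-invariant. It is therefore $W_{\rm aff}$-invariant, and multiplication by it commutes with $\partial_i$. Applying $\partial_i$ and Theorem \ref{thm_dem}(2) gives \eqref{eq_char} for $u$. This proves \eqref{eq_rank} for all $u$. \qed

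\section{Application to Levi subgroups of parahoric groups}\label{sec_levi}

In this section $u=1$, the set $Y$ contains the support of $\Lambda$, and $M=M_Y$. Put
\[ \mc E=V_{S(\mu,1)}(\Lambda),\qquad \sA=H^0(\mc A_Y(\mu),\ms L(\Lambda))\otimes\rk_\Lambda=(\mc E\otimes\rk)^*\otimes\rk_\Lambda. \]
In Section \ref{sec_good} we compare the $M$-modules $\sA$ and $\sB$ by means of good filtrations. In Sections \ref{sec_obstr} and \ref{sec_density} we show that they are rarely isomorphic in positive characteristic.

\subsection{Good filtrations}\label{sec_good}
We write $\nabla_M(\nu)$ for the dual Weyl module of highest weight $\nu$. A filtration is \emph{good} if its quotients have this form. A \emph{Weyl lattice} is the lattice generated under divided powers by an extremal vector of a finite-dimensional irreducible complex representation. The numbers $h_Y$ and $m_Y(\mu)$ are defined as in the introduction, with the maximum taken over the full Weyl group $W$. If $M$ is a torus, we put $h_Y=1$ and $m_Y(\mu)=0$.

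\begin{thm}\label{thm_levi}\leavevmode
\begin{enumerate}
\item $\sB$ has a filtration by $M$-submodules with $\gr\sB\simeq\sA$. In particular $\sA\simeq\sB$ as $T^\tau$-modules.
\item The $M$-modules $\sA$ and $\sB$ have good filtrations with the same multiplicities.
\item $\sA\simeq\sB$ as $M$-modules if $p=0$, or $p\geq c\,m_Y(\mu)+h_Y-1$, or $Y$ is hyperspecial.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The divided powers $e_i^{(n)}$ and $f_i^{(n)}$ with $i\notin Y$ have degree zero. Together with the $T^\tau$-weights, they determine the submodules and homomorphisms of $M$-modules \cite[II.1.20]{Ja}. So (1) is the dual of Theorem \ref{thm_main} over $\rk$.

(2) Each homogeneous component of $V'_R$, with its canonical basis, is the specialization of a based module for the Levi subalgebra with simple roots $\alpha_i$, $i\notin Y$. By \cite[27.1.7, 27.1.8]{Lu}, it has a filtration by submodules $V_j$, each spanned by a subset of the canonical basis, such that every $V_j/V_{j-1}$ is a Weyl lattice. By Theorems \ref{thm_main} and \ref{thm_dem}(1), the image of $\mc E\cap V_j$ in $V_j/V_{j-1}$ is a submodule spanned by basis elements. The complexification of $V_j/V_{j-1}$ is irreducible, so this image is zero or everything. Thus $\mc E$ is filtered by Weyl lattices, and $\sA$ has a good filtration. So do its direct summands, among which are the graded pieces of $\sB$. Hence $\sB$ has a good filtration. The multiplicities are determined by the character.

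(3) For $p=0$ this follows from (2). The $T$-weights of $\sB$ lie in the convex hull of the weights $c(w\mu,\cdot)$, $w\in W$. So if $\nabla_M(\nu)$ occurs in (2), then $\langle\nu+\rho_M,\check\alpha\rangle\leq c\,m_Y(\mu)+h_Y-1$ for every positive coroot $\check\alpha$ of $M$. If this bound is at most $p$, then $\nabla_M(\nu)$ is simple and equal to the Weyl module \cite[II.5.6]{Ja}. Both good filtrations then split by \cite[II.4.13]{Ja}.

Finally, let $Y=\{i\}$ be hyperspecial. Conjugation by $z^{\check\omega_i}$ takes $\mc P_Y$ to $G[[z]]$, and on $M$ it is the isomorphism $g\mapsto g|_{z=1}$ onto $G$. It commutes with translations. So it takes $\mc A_Y(\mu)$, which is the closure of the $\mc P_Y$-orbit of $\varrho^\mu$, to $\Grb_\mu$, and it takes $\ms L(\Lambda)$ to $L^c$. Since $G$ has no nontrivial characters, the linearizations agree. Now apply Lemma \ref{lem_const}.
\end{proof}

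The proof of (1) and (2) applies without change to any $u$ for which $V_u$ is $\U_Y$-stable.

\subsection{An obstruction in positive characteristic}\label{sec_obstr}
From now on $p>0$ and $\ms L(\Lambda)$ is ample, that is, the support of $\Lambda$ equals $Y$. A subset of $\Z_{\geq0}^l$ has \emph{density zero} if its proportion in $[0,n)^l$ tends to zero. We apply this notion to dominant coweights by using the basis of fundamental coweights.

\begin{thm}\label{thm_fail}
Suppose that $Y$ is not hyperspecial.
\begin{enumerate}
\item Fix $\Lambda$ and a closed connected subgroup $H$ with $T^\tau\subsetneq H\subseteq M$. The set of dominant $\mu\in\check P$ such that $\sA\simeq\sB$ as $H$-modules has density zero.
\item Fix a regular dominant $\mu$, and suppose that $M\neq T^\tau$. The set of integers $c$ such that $\sA\simeq\sB$ as $M$-modules for some ample $\Lambda$ of level $c$ has density zero.
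\end{enumerate}
\end{thm}

A bar denotes restriction from $T$ to $T^\tau$. For $w\in W^\tau$ put $\xi_w=c(w\mu,\cdot)\in X^*(T)$. This weight is dominant for the $\tau$-stable base $w\Pi$. The roots of $M$ are restrictions of roots of $G$, so $w\Pi$ also determines a positive system for $M$, and $\bar\xi_w$ is dominant for it. The weight $\bar\xi_w$ has multiplicity one in $\sB$. For $w=1$ this holds because $D$ is generated from $v_\mu$ by the $x_\beta\otimes t^m$ with $\beta>0$, and the general case follows by $W^\tau$-symmetry. By Theorem \ref{thm_levi}(1), it has multiplicity one in $\sA$ as well. Let $\sa_w\in\sA$ and $\ssb_w\in\sB$ span these weight spaces.

\begin{lem}\label{lem_summand}
With respect to the positive systems determined by $w\Pi$, the following hold.
\begin{enumerate}
\item $\ssb_w$ is the highest weight vector of a $G$-direct summand $\nabla_G(\xi_w)$ of $\sB$. The group $M$ preserves this summand and acts on it through $g\mapsto g|_{z=1}$.
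\item $\sa_w$ is the highest weight vector of an $M$-direct summand $\nabla_M(\bar\xi_w)$ of $\sA$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Grade $D_R$ by powers of $t$, with $v_\mu$ in degree zero. The part of degree zero is the Weyl lattice for $\mf g$ generated by $v_\mu$. It is a quotient of $D_R$ on which the current group acts through $t\mapsto0$. Now dualize.

(2) Use the grading $\deg\xi=(\xi|\Lambda)$. By \eqref{eq_degree}, all the generators $v_{\varrho^{w\mu}\Lambda}$ of $\mc E$ have the same degree. So the part of $\mc E$ of that degree is generated from them by the $e_i^{(n)}$ with $i\notin Y$. The generators are extremal vectors for the Levi subalgebra. The Weyl group of $M$ fixes $\Lambda$, so it permutes their weights, and the vectors in one orbit generate one Weyl lattice. Different orbits give non-isomorphic irreducible representations over $\C$, so the sum of these lattices is direct. Each homogeneous component of $\mc E\otimes\rk$ is a direct summand for the Levi subgroup, and (2) follows by duality.
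\end{proof}

Let $\mb T=(\check P\otimes\mb R)/\check P$. We write $\{a\}$ for the fractional part of a real number $a$. Kummer's theorem on carries gives, for integers $n,n'\geq0$ and $e\geq1$,
\begin{equation}\label{eq_kummer}
p\nmid\binom{n+n'}{n}\quad\Longrightarrow\quad\Big\{\frac{n}{p^e}\Big\}+\Big\{\frac{n'}{p^e}\Big\}=\Big\{\frac{n+n'}{p^e}\Big\}.
\end{equation}

\begin{prop}\label{prop_obstr}
Suppose that $Y$ is not hyperspecial, and let $\alpha$ be a root of $M$. There is a nonempty open set $O_\alpha\subset\mb T$, independent of $\mu$ and $\Lambda$, with the following property. If $c\mu/p^e\in O_\alpha$ for some $e\geq1$, then $\sA\not\simeq\sB$ as modules over $T^\tau U_{-\alpha}$, where $U_{-\alpha}\subset M$ is the root subgroup.

If $M\neq T^\tau$, then for at least one root $\alpha$ the set $O_\alpha$ meets the image of $\mb R\mu$ for every regular dominant $\mu$.
\end{prop}
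\begin{proof}
Let $U_{-\alpha}$ act by $a\mapsto\sum_na^nf_\alpha^{(n)}$, and put $J(v)=\{n\mid f_\alpha^{(n)}v\neq0\}$. Assume that $\sA\simeq\sB$ as $T^\tau U_{-\alpha}$-modules. Then $J(\sa_w)=J(\ssb_w)$ for all $w\in W^\tau$.

We first bound $J(\sa_w)$. Realize $\nabla_M(\bar\xi_w)$ in the coordinate ring of the simply-connected cover of the derived group of $M$. Up to a scalar,
\begin{equation}\label{eq_monomial}
\sa_w=\prod_\eta\phi_\eta^{\langle\xi_w,\check\eta\rangle},
\end{equation}
where $\eta$ runs over the simple roots of $M$ for $w\Pi$, and $\phi_\eta$ is a highest weight vector of the corresponding fundamental weight. An extremal vector whose weight pairs to $0$ with $\check\alpha$ is fixed by $U_{-\alpha}$. If the pairing is $1$, its orbit map is a polynomial of degree one in $a$. Hence, if $\alpha$ is a simple root of $M$ for $w\Pi$, then
\begin{equation}\label{eq_J}
n\in J(\sa_w)\quad\Longrightarrow\quad p\nmid\binom{\langle\xi_w,\check\alpha\rangle}{n}.
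\end{equation}

Write $\alpha=\bar\beta$ with $\beta\in\Phi$. On $\nabla_G(\xi_w)$, the root vector $f_\alpha$ acts as a linear combination, with unit coefficients, of the $x_{-\beta'}$ with $\beta'$ in the $\tau$-orbit of $\beta$. In each case below we choose $w$ independently of $\mu$ and $\Lambda$, and we put $n_\gamma=\langle\xi_w,\check\gamma\rangle$ for $\gamma\in w\Pi$. The vector $x_{-\gamma}^{(n_\gamma)}\ssb_w$ is extremal, hence nonzero. In each case $\alpha$ is a positive multiple of the restriction of an element of $w\Pi$, so it is a simple root of $M$ for $w\Pi$.

\smallskip
\emph{Case 1: $\tau\beta\neq\beta$.} Then $\bar\beta$ is a non-divisible restricted root, so we can choose $w$ with $\beta\in w\Pi$. The component of $f_\alpha^{(n_\beta)}\ssb_w$ of $T$-weight $\xi_w-n_\beta\beta$ is a unit multiple of $x_{-\beta}^{(n_\beta)}\ssb_w$. Thus $n_\beta\in J(\ssb_w)$. The coroot $\check\alpha$ is the sum of the $\tau$-orbit of $\check\beta$, or twice that sum. Put $n=n_\beta$ and $n'=\langle\xi_w,\check\alpha\rangle-n_\beta$. Then \eqref{eq_J} gives $p\nmid\binom{n+n'}{n}$.

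\smallskip
\emph{Case 2: $\tau\beta=\beta$ and $(\mf g,r)=(A_{2\ell},2)$.} Choose $w$ with $\beta=\gamma+\tau\gamma$ for some $\gamma\in w\Pi$. Put $n=n_\gamma$ and $n'=n_{\tau\gamma}$. The commutator $[x_{\tau\gamma},x_{-\beta}]=\pm x_{-\gamma}$ commutes with $x_{\tau\gamma}$ and with $x_{-\beta}$. Therefore
\[ x_{\tau\gamma}^{(n)}x_{-\beta}^{(n)}\ssb_w=\pm x_{-\gamma}^{(n)}\ssb_w\neq0. \]
So $n\in J(\ssb_w)$. As $\langle\xi_w,\check\alpha\rangle=n+n'$, we again get $p\nmid\binom{n+n'}{n}$.

\smallskip
\emph{Case 3: $\tau\beta=\beta$ and $(\mf g,r)\neq(A_{2\ell},2)$.} The restricted root system is now reduced. We choose $w$ such that $w\Pi$ contains $\beta$ and a root $\gamma$ adjacent to $\beta$. We require that $\tau\gamma\neq\gamma$ if $r>1$, and that $\gamma$ is not a root of $M$ if $r=1$.

For $r>1$ this is possible because the $\tau$-fixed roots form a single $W^\tau$-orbit. For $r=1$, the root system $\Phi_M$ of $M$ is a proper subset of $\Phi$, since $Y$ is not hyperspecial. The span of $\Phi\setminus\Phi_M$ is stable under the reflections in $\Phi_M$ and in $\Phi\setminus\Phi_M$, so it is the whole space. Thus some $\gamma_0\in\Phi\setminus\Phi_M$ is not orthogonal to $\beta$. The roots in the plane spanned by $\beta$ and $\gamma_0$ form an irreducible system of rank two, which has a base $\{\beta,\gamma\}$. We have $\gamma\notin\Phi_M$, as otherwise the whole system would lie in $\Phi_M$. This base extends to a base of $\Phi$ by \cite[VI.1.7, Proposition 24]{Bo}.

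Let $\gamma'$ run over the $\tau$-orbit of $\gamma$, which consists of mutually orthogonal roots. Put
\[ w'=\Big(\prod_{\gamma'}s_{\gamma'}\Big)w,\qquad n=n_\beta,\qquad n'=-\sum_{\gamma'}\langle\gamma',\check\beta\rangle\,n_{\gamma'}. \]
Then $\langle\xi_{w'},\check\alpha\rangle=n+n'$, and up to a scalar $\ssb_{w'}=\prod_{\gamma'}x_{-\gamma'}^{(n_{\gamma'})}\ssb_w$. The $x_{\gamma'}$ commute with $x_{-\beta}$. So applying $\prod_{\gamma'}x_{\gamma'}^{(n_{\gamma'})}$ to $x_{-\beta}^{(n)}\ssb_{w'}$ gives $x_{-\beta}^{(n)}\ssb_w\neq0$, and $n\in J(\ssb_{w'})$. We distinguish two subcases.

\emph{Case 3a: $\bar\gamma$ is not a root of $M$.} Then $w\Pi$ and $w'\Pi$ determine the same positive system for $M$. So \eqref{eq_J} applies to $w'$ and gives $p\nmid\binom{n+n'}{n}$.

\emph{Case 3b: $\bar\gamma$ is a root of $M$.} Then $r>1$, so $\mf g$ is simply-laced and $n'=\sum_{\gamma'}n_{\gamma'}$. Applying $\prod_{\gamma'\neq\gamma}x_{\gamma'}^{(n_{\gamma'})}$ to $x_{-\beta}^{(n+n_\gamma)}\ssb_{w'}$ gives the extremal vector $x_{-\beta}^{(n+n_\gamma)}x_{-\gamma}^{(n_\gamma)}\ssb_w$. Thus $n+n_\gamma\in J(\ssb_{w'})$.

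On the other side, $\alpha$ and $\bar\gamma$ are simple roots of $M$ for $w\Pi$, and their exponents in \eqref{eq_monomial} are $n$ and $n'$. We obtain $\sa_{w'}$ by applying a lift of the reflection $s_{\bar\gamma}$ to each factor of \eqref{eq_monomial}. The weight of $s_{\bar\gamma}\phi_\eta$ pairs with $\check\alpha$ to $1$ for $\eta\in\{\alpha,\bar\gamma\}$, and to $0$ for all other $\eta$. As $n+n_\gamma\in J(\sa_{w'})$, we conclude that
\begin{equation}\label{eq_3b}
n+n_\gamma=i+j\quad\text{for some $i,j\geq0$ with }\ p\nmid\binom{n}{i}\binom{n'}{j}.
\end{equation}

\smallskip
It remains to define $O_\alpha$. The numbers $n_\gamma$, $\gamma\in w\Pi$, are the values at $c\mu$ of linearly independent integral linear forms on $\check P$. These forms are positive on regular dominant coweights. The numbers $n$ and $n'$ are the values at $c\mu$ of forms $\ell$ and $\ell'$ which are nonzero combinations of them with coefficients in $\Z_{\geq0}$.

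In Cases 1, 2 and 3a, let $O_\alpha$ be the set of $\zeta\in\mb T$ with $\{\ell(\zeta)\}>\frac12$ and $\{\ell'(\zeta)\}>\frac12$. It is open, and it contains $-\varepsilon\mu$ for every regular dominant $\mu$ and all small $\varepsilon>0$. By \eqref{eq_kummer}, our assumption that $\sA\simeq\sB$ implies $c\mu/p^e\notin O_\alpha$ for all $e$.

In Case 3b, let $\ell_\gamma$ be the form with value $n_\gamma$ at $c\mu$, and define $O_\alpha$ by
\[ 0<\{\ell(\zeta)\}<\tfrac13,\qquad \tfrac12<\{\ell_\gamma(\zeta)\}<\tfrac23,\qquad 0<\{\ell'(\zeta)\}<\tfrac12. \]
This set is open. It is nonempty because the three forms are linearly independent. Suppose that $c\mu/p^e\in O_\alpha$, and take $i,j$ as in \eqref{eq_3b}. By \eqref{eq_kummer},
\[ \Big\{\frac i{p^e}\Big\}+\Big\{\frac j{p^e}\Big\}\leq\Big\{\frac n{p^e}\Big\}+\Big\{\frac{n'}{p^e}\Big\}<\Big\{\frac n{p^e}\Big\}+\Big\{\frac{n_\gamma}{p^e}\Big\}<1, \]
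which contradicts $i+j=n+n_\gamma$. This proves the first assertion in all cases.

If $\alpha$ falls under Case 3b, then the root $\bar\gamma$ of $M$ falls under Case 1. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm_fail}}\label{sec_density}

\begin{lem}\label{lem_density}
Let $O\subset(\mb R/\Z)^l$ be open and nonempty. The set of $v\in\Z_{\geq0}^l$ such that $v/p^e\notin O$ for all $e\geq1$ has density zero.
\end{lem}
\begin{proof}
For some power $q>1$ of $p$ and some $\omega\in\{0,\dots,q-1\}^l$, the set $O$ contains the cube $\prod_j[\omega_j/q,(\omega_j+1)/q)$. Write $v=\sum_mv_mq^m$ with $v_m\in\{0,\dots,q-1\}^l$. If $v_m=\omega$, then $v/q^{m+1}\in O$. The proportion of $v\in[0,q^m)^l$ with no digit equal to $\omega$ is $(1-q^{-l})^m$, which tends to zero. For $q^{m-1}\leq n\leq q^m$, the proportion in $[0,n)^l$ is at most $q^l$ times this.
\end{proof}

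For part (1) of Theorem \ref{thm_fail}, note that a closed connected subgroup of $M$ containing $T^\tau$ is generated by $T^\tau$ and the root subgroups that it contains. So $H\supseteq T^\tau U_{-\alpha}$ for some root $\alpha$. The preimage of $O_\alpha$ under multiplication by $c$ on $\mb T$ is open and nonempty. Apply Lemma \ref{lem_density} to this preimage, and then Proposition \ref{prop_obstr}.

For part (2), take $\alpha$ as in the last assertion of Proposition \ref{prop_obstr}. The set of $a\in\mb R/\Z$ with $a\mu\in O_\alpha$ is open and nonempty. Apply Lemma \ref{lem_density} to it, with $l=1$ and $v=c$. \qed

\appendix
\section{Examples of Theorems \ref{thm_main}, \ref{thm_levi} and \ref{thm_fail}}\label{app}

\subsection{Untwisted case}\leavevmode
\begin{enumerate}
\item Let $\mf g=\mf{sl}_2$, let $\mu$ be the fundamental coweight, and let $\Lambda=a\Lambda_o+b\Lambda_1$ with $a,b>0$, so that $c=a+b$. The lattice $D_\Z(c,\mu)$ has a basis $v_0,\dots,v_c$ with $v_j=e_1^{(j)}v_0=e_o^{(c-j)}v_c$. In the filtration of Theorem \ref{thm_intro1}, $v_j$ has degree $\min(jb,(c-j)a)$. So in the associated graded module, $v_0$ generates the span of $v_0,\dots,v_a$, and $v_c$ generates the span of $v_a,\dots,v_c$. These are the Demazure modules of the two projective lines that form $\mc A_Y(\mu)$.

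\item Let $G=\mr{SL}_3$ and $Y=\{o,2\}$, so that $M_Y=G_\vartheta\simeq\mr{GL}_2$. Take $\Lambda=\Lambda_o+\Lambda_2$, and let $\mu$ be the highest coroot. Then $c=m_Y(\mu)=h_Y=2$, so Theorem \ref{thm_levi} gives $\sA\simeq\sB$ for $p=0$ and for $p\geq5$. Case 3a in the proof of Proposition \ref{prop_obstr} has $n=n'=2$, so an isomorphism forces $p\nmid\binom42$. Hence $\sA\simeq\sB$ as $G_\vartheta$-modules if and only if $p\neq2,3$.
\end{enumerate}

\subsection{Twisted case}\label{app_twisted}\leavevmode
\begin{enumerate}
\item The bound in Theorem \ref{thm_levi}(3) is sharp. Let $p=2\ell+1\geq5$ be any prime. Take $G=\mr{Spin}_{2\ell+2}$, $r=2$, $Y=\{o\}$, $\Lambda=\Lambda_o$ and $\mu=(\frac32,\frac12,\dots,\frac12)$. Then $M=\mr{Spin}_{2\ell+1}$, $c=1$, $m_Y(\mu)=3$ and $h_Y=2\ell$, so
\[ p=c\,m_Y(\mu)+h_Y-2. \]
Let $S^\pm$ be the half-spin modules of $G$. Both restrict to the spin module $S$ of $M$. The module $\rk^{2\ell+2}\otimes S^+$ has a good filtration with factors $S^-$ and $\nabla_G(\mu)$. Clifford multiplication splits it, since $p\nmid2\ell+2$. Restricting to $M$ and cancelling $S$ gives $\nabla_G(\mu)|_M\simeq\rk^{2\ell+1}\otimes S$.

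This last module is self-dual and has a good filtration with factors $S$ and $\nabla_M(\bar\mu)$. So the spaces of maps between it and $S$ are one-dimensional, spanned by Clifford multiplication and its adjoint. Their composite on $S$ is a multiple of $2\ell+1=0$. Hence $S$ is not a summand, and the module is indecomposable. By Lemma \ref{lem_summand}, the indecomposable summand having the weight $\bar\mu$ is $\rk^{2\ell+1}\otimes S$ for $\sB$, and $\nabla_M(\bar\mu)$ for $\sA$. Therefore $\sA\not\simeq\sB$ as $M$-modules.

\item It is necessary to invert $r$ in Theorem \ref{thm_main}. Let $\mf g=\mf{sl}_4$, $r=2$ and $c=1$, and let $\mu$ be the second fundamental coweight, so that the Demazure lattice over $\Z$ is $\bigwedge^2\Z^4$. Modulo $2$, the divided powers of $e_o$ act on it as those of a root vector of $\mr{Sp}_4$, and the same holds for the other $e_i$. The vectors $v_{w\mu}$, $w\in W^\tau$, lie in the kernel of the $\mr{Sp}_4$-invariant linear form. So modulo $2$ they generate a proper submodule, and the filtration $F$ is not exhaustive.
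\end{enumerate}

\end{document}
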